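\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\tik}{\tau^{\mathrm{IK}}}
\newcommand{\nch}{\widetilde{ch}}
\newcommand{\bd}{\partial}
\newcommand{\vb}{\partial^{\mathsf v}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\rk}{rk}

\title[Higher torsion and exotic smooth structures]{A short proof of the Goette--Igusa theorem on exotic smooth structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

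\begin{document}

\begin{abstract}
Goette and Igusa showed that the relative higher Igusa--Klein torsion of a stable exotic smooth structure on a manifold bundle is Poincar\'e dual to the push-down of its smooth structure class. We prove this in a few lines by embedding the bundle in a trivial disk bundle. We also give a short, independent proof of their realization theorem: Hatcher's example, inserted along suitable cycles, yields a subgroup of finite index in the group of stable exotic smooth structures. Over a base of dimension $q$ this works for odd fiber dimension at least $\frac32q+4$, in place of $2q+3$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction and outline}

Hatcher constructed smooth disk bundles which are topologically trivial but smoothly nontrivial. They are detected by the higher Reidemeister torsion of Igusa and Klein \cite{I:Book}, a cohomology class in the base. For an arbitrary bundle, the smoothing theory of Dwyer, Weiss and Williams \cite{DWW}, in the form given by Goette, Igusa and Williams \cite{GIW}, classifies exotic smooth structures, stably and rationally, by a homology class in the total space.

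Goette and Igusa \cite{GI} found the relation between these two invariants, and showed that variations of Hatcher's construction give virtually all stable exotic smooth structures. They deduce the first result from the second, which in turn rests on generalized Morse functions and on deformations of their singular sets. In this paper we start from the same foundations and prove each result directly.

\subsection{Statement of results}

Let $B$ be a compact oriented smooth $q$-manifold whose boundary is the union of two submanifolds $\bd_0B$ and $\bd_1B$ meeting along their common boundary. Let $p:M\to B$ be a smooth bundle with compact oriented fibers of dimension $N$ and vertical boundary $\vb M$. Put
\[
 \bd_0M=p^{-1}(\bd_0B)\cup\vb M,\qquad \bd_1M=p^{-1}(\bd_1B).
\]
Coefficients are real unless indicated, $\bullet$ stands for a direct sum over all positive integers, and $\PD$ is Poincar\'e duality. We write $\eps^n$ for the trivial $n$-plane bundle, and we round corners without comment.

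A \emph{tangential smoothing} of $M$ consists of a smooth bundle $M'\to B$, a fiberwise homeomorphism $M\to M'$, and a homotopy from its topological derivative to a linear isomorphism of vertical tangent bundles. It is \emph{standard} on an open set if these data come from a diffeomorphism there. All smoothings are to be standard near $p^{-1}(\bd_0B)$. Stabilizing with respect to linear disk bundles over $M$ gives an infinite loop space of smoothings. We denote its group of components by $\cS(M)$; this is $\pi_0\widetilde\cS^s_{B,\bd_0B}(M)$ in \cite{GIW}. The \emph{smooth structure class} and the \emph{relative higher torsion} are maps
\[
 \Theta:\cS(M)\to H_{q-4\bullet}(M,\bd_1M),\qquad
 \tik:\cS(M)\to H^{4\bullet}(B,\bd_0B).
\]
Their values on a class $[M']$ are also written $\Theta(M',M)$ and $\tik(M',M)$. The main theorem of \cite{GI} is the following.

\begin{thm}[push-down formula]\label{A}
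For every $N$ and every $x\in\cS(M)$,
\[
 \PD\tik(x)=p_\ast\Theta(x)\in H_{q-4\bullet}(B,\bd_1B).
\]
\end{thm}

A tangential smoothing $W$ of $M\times I$ is \emph{flat} if it is standard near $M\times0\cup\bd_0M\times I$. Thus $W$ is a topologically trivial $h$-cobordism bundle on $M$. Its \emph{top} $M'$ is a smooth bundle which is fiberwise homeomorphic to $M$ and agrees with $M$ near $\bd_0M$. After adding a collar we may assume that all data are products near the top. Then $M'\times I$ is a tangential smoothing of $M\times I$, and we denote its class by $[M']\in\cS(M)$.

\begin{thm}[realization]\label{B}
Suppose that $N$ is odd and $N\ge\frac32q+4$. Then $\cS(M)$ has a subgroup of finite index each of whose elements is the class $[M']$ of the top of a flat smoothing obtained by inserting Hatcher's example as in Subsection \ref{ss:insert}. In particular, the classes $\Theta(M',M)$ of these bundles span $H_{q-4\bullet}(M,\bd_1M)$.
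\end{thm}

This includes the range $N\ge2q+3$ of \cite{GI}: the new bound is smaller for $q\ge4$, and for $q<4$ the group $\cS(M)$ is finite and there is nothing to prove. For arbitrary $N$ the theorem applies to a suitable $M\times D^l$.

\begin{cor}\label{C}
For $N$ as in Theorem \ref{B}, the classes $\tik(M',M)$ span the Poincar\'e dual of the image of $p_\ast$. If $\beta\in H^{4\bullet}(B,\bd_0B)$ is dual to the image of an integral class of $(M,\bd_1M)$, then there is an $M'$ such that $\tik(M',M)$ is, in each degree, a nonzero multiple of $\beta$.
\end{cor}

\begin{rem}
The tangential data of a top $M'$ live on $M'\times I$. This is what the construction of \cite{GI} provides, and the realization statements of that paper have to be read in this way. Indeed, as Randal-Williams observed \cite[\S2.1]{Jain}, a bundle with closed fibers has no exotic tangential smoothings before stabilization.
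\end{rem}

\subsection{Outline of the proofs}

For linear disk bundles, Theorem \ref{A} is the normalization of $\Theta$. The method of \cite{GI} is to map enough disk bundles into $M$ to generate $\cS(M)$ rationally. We go in the opposite direction. After stabilization, $M$ is itself a codimension $0$ subbundle of one trivial disk bundle, and neither side of the formula changes when a smoothing is extended to the larger bundle. This argument, given in Subsections \ref{ss:excision} and \ref{ss:A}, needs no examples.

For Theorem \ref{B}, the theorems of Serre and Hirsch show that a multiple of any class in $H_{q-4k}(M,\bd_1M;\ZZ)$ is represented by a submanifold $Z$ which immerses in $B$ with trivial normal bundle. We place Hatcher's example over each normal disk $D^{4k}$. The smooth structure class of the result is a nonzero multiple of $[Z]$.

\subsubsection{Properties of the smooth structure class}

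Let $E\to L$ be a second bundle of the above kind, with the same base and fiber dimensions as $M\to B$. A \emph{stratified embedding} is a codimension $0$ embedding $e:E\to M$ covering a map $\lambda:L\to B$ of one of two types. Either $\lambda$ is the identity of $B$, or it is an orientation preserving immersion into $B-\bd_0B$ with $\lambda^{-1}(\bd_1B)=\bd_1L$, whose restriction to $\bd_0L$ is self-transverse and transverse to $\bd B$. A smoothing $W$ of $E\times I$ which is standard near $\bd_0E\times I$ has an \emph{extension}
\[
 e_\ast W=\bigl((M-e(E))\times I\bigr)\cup W ,
\]
which is flat if $W$ is flat. The same applies after multiplying $E$ and $M$ by a disk. We use the following foundational properties of $\Theta$, which are also the starting point of \cite{GI}.

\begin{thm}[Goette, Igusa and Williams \cite{GIW}]\label{GIW}\
\begin{enumerate}
\item The abelian group $\cS(M)$ is finitely generated, and $\Theta$ is a homomorphism which becomes an isomorphism when $\cS(M)$ is tensored with $\RR$. Both are unchanged when $M$ is replaced by a linear disk bundle over $M$.
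\item Every element of $\cS(M)$ is represented by a flat smoothing of $(M\times D^l)\times I$ for all large $l$.
\item For a stratified embedding $e$, extension of flat representatives defines a homomorphism $e_\ast:\cS(E)\to\cS(M)$, and $\Theta\circ e_\ast=e_\ast\circ\Theta$.
\item If $M\to B$ is a linear disk bundle, then $p_\ast\circ\Theta=\PD\circ\,\tik$.
\end{enumerate}
\end{thm}

See Theorem 2.2.3, Section 1.5, Corollary 2.4.3 and Proposition 2.2.4 of \cite{GIW}, respectively. Statement (4) is the normalization. The class $\Theta$ naturally has coefficients in $\pi_{4k}\mathcal H(\ast)\otimes\RR$, where $\mathcal H(\ast)$ is the stable $h$-cobordism space of a point, and $\tik$ is used to identify this group with $\RR$.

\subsection{Comparison to earlier work}

No result proved in \cite{GI} is used in our proofs. We dispense with the Arc de Triomphe and its cancellation lemmas, the group of stratified subsets, the stratified deformation lemma, the homotopy type of the space of generalized Morse functions, and the torsion calculation for immersed handles. The Framing Principle enters only through the standard handle formula \eqref{handle}.

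The device of embedding a bundle in a trivial one is not new. It is used in \cite[\S4.3]{I:Axioms} to define relative torsion and in \cite[\S2.4]{GI} to prove the relative Framing Principle. Lemma \ref{excision} appears, for $h$-cobordisms on a fixed manifold, in \cite[\S2.2]{GIO}. Our observation is that the same device applies to $\Theta$ and then proves the whole push-down formula.

Goette \cite[\S5]{Goette} glued Hatcher's example into general bundles with odd dimensional fibers, and the idea of doing so over an immersion is from \cite[\S2.4]{GI}. What changes here is the source of the immersions. Section \ref{s:Hatcher} is Hatcher's construction (compare \cite[Ch.~6]{I:Book}, \cite[\S5]{Goette}), applied to a vector bundle of small rank. This choice gives the better dimension bound and makes the parametrized embedding theorem of \cite[\S1.2]{GI} unnecessary. The torsion of the top is computed by turning the handles upside down, as in Milnor's duality theorem \cite{Milnor}. Jain \cite{Jain} has proved a general duality theorem for $\Theta$, which we do not need.

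\section{Hatcher's example}\label{s:Hatcher}

In this section we fix $k>0$ and put $n=2k+2$.

\subsection{Homotopy theory}

\begin{lem}\label{xi}
There is an oriented $n$-plane bundle $\xi\subset\eps^{4k+3}$ over $S^{4k}$ with nonzero Pontryagin class $p_k(\xi)$, and a smooth map $g:S(\xi)\to S^{n-1}$ which is a diffeomorphism on the fiber over the base point $\ast$.
\end{lem}

\begin{proof}
The Pontryagin classes give a rational equivalence from $BSO(2k+1)$ to $\prod_{i=1}^kK(\QQ,4i)$. So there is a bundle $\alpha\in\pi_{4k}BSO(2k+1)$ with $p_k(\alpha)\ne0$. The sphere bundle of $\xi=\alpha\oplus\eps^1$ is fiber homotopically trivial if
\[
 J(\alpha)\in\pi_{4k-1}(\Omega^{2k+1}S^{2k+1})=\pi_{6k}(S^{2k+1})
\]
vanishes. This group is finite \cite{Serre}, so we can achieve $J(\alpha)=0$ by passing to a multiple of $\alpha$. A fiber homotopy trivialization, deformed to be smooth and linear over $\ast$, gives $g$. Let $\alpha'$ be the negative of $\alpha$ in $\pi_{4k}BSO(2k+1)$. Then $\xi\oplus\alpha'$ is stably trivial of rank $4k+3>4k$, hence trivial.
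\end{proof}

\subsection{Two handles}\label{ss:handles}

We first record a form of the Alexander trick.

\begin{lem}\label{Alex}
Let $E\to L$ be a linear $D^N$-bundle and $A=E\times0\cup\bd_0E\times I$.
\begin{enumerate}
\item[(a)] A smooth $h$-cobordism bundle on $E$ which is trivialized along $\bd_0E$, and whose fibers are products, can be given the structure of a flat smoothing of $E\times I$.
\item[(b)] Two fiberwise tangential homeomorphisms from $E\times I$ to the same bundle which agree near $A$ are isotopic relative to a neighborhood of $A$.
\end{enumerate}
\end{lem}

\begin{proof}
The group of homeomorphisms of $D^N\times I$ which are the identity near $D^N\times0\cup S^{N-1}\times I$ is contractible, by shrinking toward the point $(0,1)$. This gives existence and uniqueness of the homeomorphism. The tangential data extend, uniquely up to homotopy, because $E\times I$ deformation retracts to $A$.
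\end{proof}

Let $\gamma$ be an oriented $N$-plane bundle over a compact oriented manifold $Z$, where
\begin{equation}\label{dim}
 N\ge\dim Z+6k+4 .
\end{equation}
Then $\gamma$ has a trivial summand of rank $6k+4=(n-1)+(4k+3)$. Pull $\gamma$ and $\xi$ back to $Y=Z\times S^{4k}$. By Lemma \ref{xi} there is a splitting over $Y$ into oriented bundles
\[
 \gamma=\eps^{n-1}\oplus\eta,\qquad \eta=\xi\oplus\rho .
\]
Let $F=D(\gamma)\to Y$. We attach two fiberwise handles to the top of $F\times I$.

The first is the trivial $(n-1)$-handle $D^{n-1}\times D(\eps^1\oplus\eta)$. It is attached along the sphere of radius $\frac12$ in $\eps^{n-1}$, whose normal bundle is $\eps^1\oplus\eta$. The disk bounded by this sphere and a parallel copy of the core form a sphere $S^{n-1}$ in each fiber of the new top. This sphere meets the belt sphere transversely in one point, and it has a fiberwise tubular neighborhood $S^{n-1}\times D(\eta)$.

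The second handle is attached along the fiberwise embedding
\[
 j:S(\xi)\to S^{n-1}\times D(\eta),\qquad j(v)=(g(v),\tfrac12v).
\]
The vertical normal bundle of $\frac12S(\xi)$ in $D(\eta)$ is $\eps^1\oplus\rho$. Since $j$ is a graph over this submanifold, its vertical normal bundle is
\[
 g^\ast TS^{n-1}\oplus\eps^1\oplus\rho\cong\eps^n\oplus\rho .
\]
So we can attach the $n$-handle $D(\xi)\times_YD(\eps^n\oplus\rho)$. Call the resulting bundle $H\to Y$, and call its top $F'$.

Over $Z\times\ast$ the map $g$ is a diffeomorphism on each fiber. There the embeddings $v\mapsto(g(v),sv)$, $0\le s\le\frac12$, move the attaching sphere to $S^{n-1}\times0$, where it meets the belt sphere transversely in one point of each fiber. Hence the two handles cancel over $Z\times\ast$, and we fix a trivialization of the cobordism bundle $H$ there. Since $S^{4k}$ is connected, every fiber of $H$ is a product.

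Finally let
\[
 L=Z\times D^{4k},\qquad\bd_0L=Z\times S^{4k-1},\qquad\bd_1L=\bd Z\times D^{4k}.
\]
Choose a smooth map $\phi:D^{4k}\to S^{4k}$ of degree one which sends a neighborhood of the boundary to $\ast$. Let $E$, $W$, $E'$ be the pull-backs of $F$, $H$, $F'$ along $id\times\phi:L\to Y$. By Lemma \ref{Alex}(a), $W$ is a flat smoothing of $E\times I$ with top $E'$. We call it \emph{Hatcher's example} over $(Z,\gamma)$.

\subsection{Higher Reidemeister torsion}

We use the following facts from \cite{I:Book,I:Axioms}. Let $V\to Y$ be an oriented smooth bundle with compact fibers on whose rational homology $\pi_1Y$ acts unipotently. It has a natural class $\tik(V)\in H^{4\bullet}(Y)$, which is unchanged by passing to a linear disk bundle over $V$ and which vanishes for linear disk bundles over $Y$. If $V$ is a disk bundle which is linear over $Y_0\subset Y$, the class lifts naturally to $H^{4\bullet}(Y,Y_0)$. For smoothings of linear disk bundles this lift is the relative torsion. If $V'$ is obtained from $V$ by attaching a fiberwise handle $D(\mu)\times_YD(\nu)$ with core $D(\mu)$, where $\mu$ and $\nu$ are oriented, then \cite[Lemma 6.6]{I:Axioms}
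\begin{equation}\label{handle}
 \tik(V')-\tik(V)=(-1)^{\rk\mu}\,\nch(\mu),
\end{equation}
where $\nch(\mu)=\sum_{i>0}(-1)^i\zeta(2i+1)\frac12ch_{4i}(\mu\otimes\CC)$.

Put $c_k=2\langle\nch(\xi),[S^{4k}]\rangle$. Since $p_k(\xi)\neq0$, this is a nonzero rational multiple of $\zeta(2k+1)$.

\begin{prop}\label{local}
If $N$ is odd, then $\Theta(E',E)=c_k[Z]\in H_\ast(E,\bd_1E)$.
\end{prop}

\begin{proof}
The bundle $H$ is built from $F\times I$ by handles with cores $\eps^{n-1}$ and $\xi$. As $n$ is even, \eqref{handle} gives $\tik(H)=\nch(\xi)$. Upside down, $H$ is built from $F'\times I$ by the dual handles. Their cores are $\eps^n\oplus\rho$, of even rank $N+1-n$, and $\eps^1\oplus\xi\oplus\rho$, of odd rank $N+2-n$. Therefore
\[
 \tik(H)-\tik(F')=\nch(\rho)-\nch(\xi\oplus\rho)=-\nch(\xi),
\]
and $\tik(F')=2\nch(\xi)$. This equation also holds in $H^\ast(Y,Z\times\ast)$, since that group injects into $H^\ast(Y)$. Pulling back to $L$ we get $\tik(E',E)=c_k(1\times u)$, where $u$ is the generator of $H^{4k}(D^{4k},S^{4k-1};\ZZ)$. The Poincar\'e dual of $1\times u$ is $[Z]$. Now apply Theorem \ref{GIW}(4) to the linear disk bundle $E\to L$.
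\end{proof}

\section{Extension of smooth structures}

\subsection{Torsion of an extension}\label{ss:excision}

On a flat smoothing $W$ of $M\times I$, the relative torsion is the torsion of the fiberwise acyclic pair $(W,M\times0)$. By stability and Theorem \ref{GIW}(2), this determines $\tik$ on all of $\cS(M)$. No condition on the monodromy of $M$ is involved.

We recall the definition \cite{I:Book,I:Complex}, assuming that the fiber dimension is large. Choose a fiberwise framed function $f:W\to I$ which is $0$ on the bottom, $1$ on the top and the projection to $I$ near $\bd_0M\times I$. Choose a vertical metric which is a product near $\bd_0M\times I$. The critical points of $f$ and the gradient trajectories between them define a family of based acyclic chain complexes over $B$, which are zero over $\bd_0B$. The torsion is the pull-back of a universal class along the classifying map of this family. It does not depend on the choices.

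\begin{lem}\label{excision}
Let $e:P\to Q$ be a codimension $0$ embedding of bundles over $B$ of large fiber dimension, and let $W$ be a flat smoothing of $P\times I$. Then $\tik[e_\ast W]=\tik[W]$.
\end{lem}

\begin{proof}
Choose $f$ and the metric on $W$ as above. Extend them over $(Q-e(P))\times I$ by the projection to $I$ and a product metric. There are no new critical points. The gradient is tangent to $\vb P\times I$, so no trajectory enters or leaves $W$. Thus the two families of chain complexes are the same.
\end{proof}

\subsection{Top of an extension}

The map $e_\ast$ is defined on flat representatives, and the smoothing $E'\times I$ which represents a top is not flat. The next lemma bridges this difference.

\begin{lem}\label{top}
Let $e:E\to M$ be a stratified embedding of a linear disk bundle. Let $W$ be a flat smoothing of $E\times I$ whose fibers are products. If $E'$ and $M'$ are the tops of $W$ and $e_\ast W$, then $[M']=e_\ast[E']$.
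\end{lem}

\begin{proof}
Each fiber of $W$ is a collar of its top, and the space of collars is contractible. So there is a smooth fiberwise embedding $W\to E'\times(-1,1]$ which is the inclusion near the top and near $\bd_0E\times I$. The closure $U$ of the complement of its image in $E'\times[-1,1]$ is again an $h$-cobordism bundle on $E$ with product fibers. By Lemma \ref{Alex}(a), $V=U\cup_EW$ is a tangential smoothing of $E\times[-1,1]$ which is standard near $E\times0$. By Lemma \ref{Alex}(b), applied upside down, it is isotopic to the smoothing $E'\times[-1,1]$ relative to a neighborhood of $\bd_0E\times[-1,1]$. Hence $[V]=[E']$ and $[e_\ast V]=[M']$.

The smoothing $V\times I$ is standard near $E\times C$, where $C$ is a short arc around $(0,0)$ in the boundary of the square $[-1,1]\times I$. Identify this square with $I\times I$ so that $C$ becomes the bottom together with the two sides. Then $V\times I$ is a flat smoothing of $(E\times I)\times I$. It represents $[E']$, and its extension $(e_\ast V)\times I$ represents $[M']$.
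\end{proof}

\subsection{Hatcher's example along a cycle}\label{ss:insert}

\begin{defn}
A \emph{horizontal cycle} is a compact oriented submanifold $Z\subset M-\bd_0M$, meeting $\bd_1M$ transversely in $\bd Z$, such that $p|Z:Z\to B$ is an immersion with trivial normal bundle.
\end{defn}

Suppose that $N\ge\frac32q+4$ is odd. Let $Z$ be a horizontal cycle of dimension $q-4k$, with $k>0$, and let $\gamma$ be the restriction to $Z$ of the vertical tangent bundle of $M$. Condition \eqref{dim} reads $N\ge q+2k+4$, and it holds because $4k\le q$.

Extend $p|Z$ to an immersion $\lambda:L=Z\times D^{4k}\to B-\bd_0B$ with $\lambda^{-1}(\bd_1B)=\bd_1L$. After a reflection of $D^{4k}$ over some components of $Z$, it preserves orientation. Now $\lambda^\ast M\cong(p|Z)^\ast M\times D^{4k}$, and the tautological section of $(p|Z)^\ast M$ has a fiberwise tubular neighborhood $D(\gamma)$. This gives a codimension $0$ immersion
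\[
 e:E=D(\gamma)\times D^{4k}\to M
\]
over $\lambda$ which extends the inclusion of $Z$. After shrinking the disks, $e$ is an embedding into any given neighborhood of $Z$. After a small inward perturbation of $\bd_0L$, it is a stratified embedding. We can therefore extend Hatcher's example $W$ over $(Z,\gamma)$ to a flat smoothing $e_\ast W$ of $M\times I$.

Given disjoint horizontal cycles $Z_k$ of dimension $q-4k$, for $1\le k\le q/4$, we do this for all of them at once, taking $L$, $E$ and $W$ to be disjoint unions.

\begin{prop}\label{global}
The top $M'$ of $e_\ast W$ satisfies $\Theta(M',M)=\sum_kc_k[Z_k]$.
\end{prop}

\begin{proof}
By Lemma \ref{top} and Theorem \ref{GIW}(3), $\Theta(M',M)=e_\ast\Theta(E',E)$. Apply Proposition \ref{local} to each $Z_k$.
\end{proof}

\section{Main theorems}

\subsection{The push-down formula}\label{ss:A}

\begin{proof}[Proof of Theorem \ref{A}]
Embed $M$ over $B$ in the fiberwise interior of a trivial disk bundle $\pi:Q=B\times D^K\to B$. A fiberwise tubular neighborhood is a linear disk bundle $P$ over $M$ with a codimension $0$ embedding $e:P\to Q$. We may multiply both $P$ and $Q$ by a disk. So, by Theorem \ref{GIW}(1) and (2), we may assume that $K$ is large and that $x$ is represented by a flat smoothing $W$ of $P\times I$. Since $\pi\circ e$ is the projection of $P$ to $B$,
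\[
 p_\ast\Theta(x)=\pi_\ast e_\ast\Theta[W]=\pi_\ast\Theta[e_\ast W]
 =\PD\tik[e_\ast W]=\PD\tik[W]=\PD\tik(x).
\]
The three middle equalities are Theorem \ref{GIW}(3), Theorem \ref{GIW}(4) for $Q$, and Lemma \ref{excision}.
\end{proof}

\subsection{Realization}

We need the following lemma, which is proved in the next subsection.

\begin{lem}[horizontal cycle lemma]\label{cycles}
Suppose that $N\ge q$. For $1\le k\le q/4$ there are subgroups $A_k\subset H_{q-4k}(M,\bd_1M;\ZZ)$ of finite index such that any classes $a_k\in A_k$ are represented by disjoint horizontal cycles $Z_k$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{B}]
The sums $\sum c_ka_k$ with $a_k\in A_k$ form a subgroup $\Lambda$ which spans $H_{q-4\bullet}(M,\bd_1M)$. By Lemma \ref{cycles} and Proposition \ref{global}, each element of $\Lambda$ is $\Theta(M',M)$ for one of our bundles $M'$. This proves the spanning statement.

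By Theorem \ref{GIW}(1), $G=\Theta^{-1}(\Lambda)$ has finite index in $\cS(M)$, and $\ker\Theta$ has some finite order $t$. Given $x\in G$, choose $M'$ with $\Theta(M',M)=\Theta(x)$. Then $tx=t[M']=e_\ast(t[E'])$. For each $k$, the group $\cS(D(\gamma)\times D^{4k})$ is $\pi_{4k}$ of the space of stable smoothings of $D(\gamma)\to Z_k$. So $t[E']$ is obtained by using maps $\phi$ of degree $t$ in Subsection \ref{ss:handles}. By Lemma \ref{top}, the construction with these maps realizes $tx$. Thus it realizes the subgroup $tG$, which has finite index.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
The first statement follows from Theorems \ref{A} and \ref{B}. For the second, write $\beta=\sum\beta_k$ with $\PD\beta_k=p_\ast a_k$ and $a_k\in H_{q-4k}(M,\bd_1M;\ZZ)$. Choose an integer $r>0$ with $ra_k\in A_k$ for all $k$. Proposition \ref{global} and Theorem \ref{A} give an $M'$ with $\tik(M',M)=\sum rc_k\beta_k$.
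\end{proof}

\begin{rem}
For $N\ge2q+3$ the same proof applies to the particular construction of \cite{GI}. Replace $W$ by their positive Hatcher handle for a bundle $\xi$ pulled back from $S^{4k}$. It too consists of a trivial $(n-1)$-handle and an $n$-handle with core $\xi$, now with $n>q$, so the only change is a sign $(-1)^n$ in $c_k$. Attaching this handle along $L$ is the Arc de Triomphe construction for the double of $L$ along $\bd_0L$, with constant coefficient map on the second copy of $L$.
\end{rem}

\subsection{Horizontal cycle lemma}

We use Hirsch's theorem \cite{Hirsch} in the following form. Suppose that $\dim Z<\dim X$ and $X$ has no boundary. Then every bundle monomorphism $TZ\to TX$ is homotopic through monomorphisms to the derivative of an immersion. The homotopy can be taken relative to a closed set near which the monomorphism is already a derivative.

\begin{proof}[Proof of Lemma \ref{cycles}]
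Put $d=q-4k$. Let $\nu$ be an oriented $l$-plane bundle over $M$ such that $\nu\oplus p^\ast TB$ is trivial. Let $T$ be the Thom space of $\nu$ modulo that of $\nu|\bd_1M$. By Serre's theorem \cite{Serre}, the stable Hurewicz map
\[
 \pi^s_{d+l}(T)\to\widetilde H_{d+l}(T;\ZZ)\cong H_d(M,\bd_1M;\ZZ)
\]
has finite cokernel. Let $A_k$ be its image. By the Pontryagin--Thom construction, each element of $A_k$ is $h_\ast[Z]$ for a compact oriented $d$-manifold $Z$ and a map $h:(Z,\bd Z)\to(M,\bd_1M)$ such that $TZ$ is stably isomorphic to $(ph)^\ast TB$. Since $d<q$, there is an actual isomorphism
\[
 TZ\oplus\eps^{4k}\cong(ph)^\ast TB .
\]
Any two nowhere zero sections of this bundle over $\bd Z$ are homotopic, because $d-1<q-1$. So we may assume that the isomorphism matches the inward normals and takes $T\bd Z\oplus\eps^{4k}$ to $T\bd_1B$.

Apply Hirsch's theorem to $\bd Z$ and the interior of $\bd_1B$. Extend the resulting immersion as a product over collars, and apply the theorem again to the rest of $Z$ and the interior of $B$. This deforms $ph$, as a map of pairs, to an immersion $\iota:Z\to B-\bd_0B$ with normal bundle $\eps^{4k}$ which meets $\bd_1B$ transversely in $\bd Z$. Lifting the homotopy to $M$ and pushing away from $\vb M$, we may assume that $h$ is smooth, that $h(Z)$ misses $\bd_0M$ and that $ph=\iota$.

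Do this for each $k$. Since $2(q-4)<q+N=\dim M$, a $C^1$-small perturbation through maps of pairs turns the maps $h$ into embeddings with disjoint images. The condition that $ph$ be an immersion with trivial normal bundle, transverse to $\bd_1B$, is open. So the images are horizontal cycles.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DWW} W. Dwyer, M. Weiss and B. Williams, \emph{A parametrized index theorem for the algebraic $K$-theory Euler class}, Acta Math. \textbf{190} (2003), 1--104.

\bibitem{Goette} S. Goette, \emph{Morse theory and higher torsion invariants I}, arXiv:math/0111222.

\bibitem{GI} S. Goette and K. Igusa, \emph{Exotic smooth structures on topological fiber bundles II}, Trans. Amer. Math. Soc. \textbf{366} (2014), 791--832; arXiv:1011.4653.

\bibitem{GIW} S. Goette, K. Igusa and B. Williams, \emph{Exotic smooth structures on topological fiber bundles I}, Trans. Amer. Math. Soc. \textbf{366} (2014), 749--790; arXiv:1203.2203.

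\bibitem{GIO} T. Goodwillie, K. Igusa and C. Ohrt, \emph{An equivariant version of Hatcher's $G/O$ construction}, J. Topol. \textbf{8} (2015), 675--690; arXiv:1307.5554.

\bibitem{Hirsch} M. W. Hirsch, \emph{Immersions of manifolds}, Trans. Amer. Math. Soc. \textbf{93} (1959), 242--276.

\bibitem{I:Book} K. Igusa, \emph{Higher Franz--Reidemeister torsion}, AMS/IP Studies in Advanced Mathematics, vol. 31, 2002.

\bibitem{I:Complex} K. Igusa, \emph{Higher complex torsion and the framing principle}, Mem. Amer. Math. Soc. \textbf{177} (2005), no. 835; arXiv:math/0303047.

\bibitem{I:Axioms} K. Igusa, \emph{Axioms for higher torsion invariants of smooth bundles}, J. Topol. \textbf{1} (2008), 159--186; arXiv:math/0503250.

\bibitem{Jain} Y. Jain, \emph{Duality and vanishing theorems for topologically trivial families of smooth $h$-cobordisms}, arXiv:2111.03188.

\bibitem{Milnor} J. Milnor, \emph{Whitehead torsion}, Bull. Amer. Math. Soc. \textbf{72} (1966), 358--426.

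\bibitem{Serre} J.-P. Serre, \emph{Groupes d'homotopie et classes de groupes ab\'eliens}, Ann. of Math. \textbf{58} (1953), 258--294.

\end{thebibliography}

\end{document}
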